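\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts, amsthm, amsmath, amssymb}
\usepackage[top=3cm,bottom=3cm,left=3cm,right=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\bx}{\boxtimes}
\newcommand{\wt}{\operatorname{wt}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{uthm}{Theorem}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}
\title{Regularity of fixed-point vertex operator subalgebras without rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Carnahan and Miyamoto proved that regularity passes from a simple, non-negatively graded, self-dual vertex operator algebra to its fixed points under a finite solvable group. We give a short proof of this theorem. Earlier proofs depend on the rigidity of modules. Here a surjection of modules is split by exhibiting it as a retract of a surjection that is already known to split. We include an elementary proof of the necessary $C_2$-cofiniteness, with no condition on the weight zero subspace.
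\end{abstract}

\tableofcontents

\section{Introduction}

Let $\sigma$ be a finite order automorphism of a vertex operator algebra (VOA) $T$, and let $V = T^\sigma$ be the subalgebra of fixed points. A basic question of orbifold theory is whether complete reducibility of modules descends from $T$ to $V$. Carnahan and Miyamoto \cite[Theorem 5.24]{CM} showed that $V$ is regular whenever $T$ is simple, regular and non-negatively graded, and carries a nonsingular invariant bilinear form. The purpose of this paper is to give a simpler proof under the same hypotheses.

The original proof has three steps. The first is that $V$ is $C_2$-cofinite \cite{M15}, so that $V$-modules form a braided monoidal category. The second is that $V$ is projective in this category. The third and longest is that simple $V$-modules are rigid, and it uses two-point functions on tori, pseudo-traces and the Verlinde formula. McRae \cite{McR2} later obtained the theorem from a more general genus one argument. The shortest route we know in the current literature keeps the first two steps and takes rigidity from the theorem of Etingof and Penneys \cite{EP} on objects of moderate growth, or from its extension in \cite{McR3}. This pattern is followed for another class of VOAs in \cite{DJX}. For VOAs of CFT type, the conclusion is now known for all finite groups \cite{McR1,R}, even without self-duality \cite{SuY}, but these results build on the cyclic case.

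We show that the third step can be omitted. Monodromy with an eigenspace of $\sigma$ grades the category of $V$-modules by roots of unity. Surjections in the trivial component split, since they induce to surjections of $T$-modules. Now let $f: D \to W$ be a surjection in any component, and choose a module $U$ in the inverse component with a surjection $W \bx U \to V$. Both this map and $1_U \bx f$ lie in the trivial component, so both split. Then $f$ is a retract of the split surjection $1_W \bx 1_U \bx f$, and so it splits as well. The retraction lemma involved is familiar from the modular representation theory of finite groups, but we have not seen it used in this way for orbifolds.

We also prove the first step, in two lemmata and a degree count. This is needed for the theorem in its full generality, since the cofiniteness theorems of Miyamoto \cite{M15} and Riesen \cite{R} are stated for $T_0 = \bC\unit$, and \cite{CM} relies on an inspection of Miyamoto's proof. Two ideas in our argument appear in \cite[\S\S3--4]{R}: translating an invariant cluster of fields, and inserting auxiliary fields that multiply to the vacuum. What we add is Lemma \ref{lem:short-list}, a minimality argument modeled on the spanning sets of Gaberdiel and Neitzke \cite{GN}. For cyclic groups it replaces both the finite generation argument and the nilpotence argument of \cite{R}.

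The results we quote are collected in \S3, and none of them concerns automorphisms. The substantial one is the existence of the Huang--Lepowsky--Zhang tensor category, which the earlier proofs also take as given. We use no result of \cite{CM}.

In \S2 we fix notation. In \S4 we prove that $V$ is $C_2$-cofinite, and in \S5 that it is regular. In \S6 we deduce the complete reducibility of twisted modules.

\subsection{Main results}

The main theorem is the following. The case of a single automorphism is $G = \langle \sigma \rangle$.

\begin{uthm} (Corollary \ref{cor:solvable})
Let $G$ be a finite solvable group of automorphisms of a simple, regular, non-negatively graded VOA $T$ with a nonsingular invariant bilinear form. Then $T^G$ is simple, regular and non-negatively graded. If $G$ preserves the form, as it must when $T_0 = \bC\unit$, then the form is nonsingular on $T^G$.
\end{uthm}

In \cite[Corollary 5.25]{CM}, self-duality of $T^G$ is asserted without the condition that $G$ preserve the form. Remark \ref{rem:form} shows that this condition cannot be dropped. It plays no role in our proof of regularity.

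\begin{uthm} (Theorem \ref{thm:cofinite})
If $\sigma$ is a finite order automorphism of a simple, non-negatively graded, $C_2$-cofinite VOA $T$, then $T^\sigma$ is $C_2$-cofinite.
\end{uthm}

\section{Notation conventions}

We follow \cite{FHL,LL} for the basic definitions, and write $Y(a,z) = \sum_m a_m z^{-m-1}$. From now on every VOA is non-negatively graded: $V = \bigoplus_{m \geq 0} V_m$ with $\dim V_m < \infty$. We do not assume that it is of CFT type, i.e., that $V_0 = \bC\unit$. Automorphisms fix the conformal vector. The span of the vectors $u_{-2}v$ with $u,v \in V$ is denoted by $C_2(V)$, and $V$ is $C_2$-cofinite if this subspace has finite codimension.

By a ``$V$-module'' we mean a grading-restricted generalized module. This is a weak module that is the direct sum of finite dimensional generalized $L(0)$-eigenspaces, with eigenvalues bounded below in each coset of $\bZ$. It is ordinary if $L(0)$ is diagonalizable. We write $W'$ for the contragredient of $W$. A VOA is regular if each of its weak modules is a direct sum of irreducible ordinary modules.

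For subsets $A$ of a VOA $T$ and $B$ of a weak $T$-module, $A \cdot B$ is the span of all $a_m b$ with $a \in A$ and $b \in B$. Weak associativity implies that $T \cdot b$ is a submodule \cite[Proposition 4.5.6]{LL}. Thus, if $T$ is simple, then
\begin{equation} \label{eq:cyclic}
T \cdot b = T \qquad \text{for all nonzero } b \in T.
\end{equation}
For a finite group $G$ of automorphisms, $\pi: T \to T^G$ denotes averaging over $G$. It is a homomorphism of $T^G$-modules. For an automorphism $\sigma$ of order $n$ and $j \in \bZ/n\bZ$, we let $T^{(j)}$ be the eigenspace with eigenvalue $e^{2\pi i j/n}$, and say that its vectors have charge $j$. A vector is homogeneous if it has both a weight and a charge. The following facts go back to \cite{DM97}.

\begin{lem} \label{lem:simple}
If $T$ is simple, then $T^G$ is simple, and $T^{(i)} \cdot T^{(j)} = T^{(i+j)} \neq 0$ for all $i,j \in \bZ/n\bZ$.
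\end{lem}
\begin{proof}
For nonzero $b \in T^G$, applying $\pi$ to \eqref{eq:cyclic} gives $T^G \cdot b = T^G$. For nonzero $b \in T^{(j)}$, separating charges in \eqref{eq:cyclic} gives $T^{(i)} \cdot b = T^{(i+j)}$. In particular the set of $j$ with $T^{(j)} \neq 0$ is closed under subtraction. It is all of $\bZ/n\bZ$, because $\sigma$ has order $n$.
\end{proof}

\section{Results from the literature} \label{sec:literature}

\subsection{Cofiniteness and correlation functions}

\begin{thm}[{\cite[Theorem 3.8]{Li99}}] \label{thm:li}
A regular VOA is $C_2$-cofinite.
\end{thm}

We use rationality, commutativity and associativity of vertex operators in the following standard form (see \cite[\S3.5]{FHL} or \cite[\S4.5]{FBZ}). Fix a linear functional $\phi$ on $T$ that vanishes on $T_m$ for $m \neq N$, and let $a = (a^1,\ldots,a^k)$ be a list of homogeneous vectors. Then
\[ \phi\bigl(Y(a^1,z_1) \cdots Y(a^k,z_k)\unit\bigr) \]
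is the expansion in the region $|z_1| > \cdots > |z_k|$ of a rational function $F_a(z)$, whose poles lie on the diagonals $z_i = z_j$. This function is unchanged when the pairs $(a^i,z_i)$ are permuted, and its Laurent expansion in $z_1 - z_2$ is
\begin{equation} \label{eq:ope}
F_a(z) = \sum_{m \in \bZ} (z_1-z_2)^{-m-1} F_{(a^1_m a^2,\, a^3,\ldots,\,a^k)}(z_2,\ldots,z_k).
\end{equation}
By counting weights, $F_a$ is homogeneous of degree $N - \sum_i \wt(a^i)$. Since $T$ has no negative weights, its pole along $z_i = z_j$ has order at most $\wt(a^i) + \wt(a^j)$.

\subsection{Tensor products}

\begin{thm}[\cite{M04,H09,HLZ}] \label{thm:tensor}
Let $V$ be a non-negatively graded $C_2$-cofinite VOA.
\begin{enumerate}
\item Every finitely generated weak $V$-module is a $V$-module, and every $V$-module has finite length.
\item The $V$-modules form a braided monoidal category with unit $V$ and a $\bC$-bilinear product $\bx$. Homomorphisms $A \bx B \to X$ correspond naturally to (logarithmic) intertwining operators of type $\binom{X}{A,B}$.
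\end{enumerate}
\end{thm}

The theorem appears in this generality in \cite[\S2]{McR2}, where the assertion about weak modules is Proposition 2.11. Huang \cite{H09} proves the other assertions under three conditions, which he checks for $V$ of CFT type. As noted in \cite{CM,McR2}, a non-negative grading is enough, and we recall why.

First, $L(-1)V$ and the vectors $u_{-1}v$ with $\wt(u), \wt(v) > 0$ must span a subspace of finite codimension. This subspace contains every $u_{-2}v$ of weight greater than one, since
\[ u_{-2}v = (L(-1)u)_{-1}v = L(-1)(u_{-1}v) - u_{-1}L(-1)v. \]
Second, the higher Zhu algebra $A_r(V)$ must be finite dimensional for some $r$ that bounds the differences of lowest weights of irreducible modules. By \cite[Theorem 2.5]{M04} every $A_r(V)$ is finite dimensional, and in particular there are only finitely many irreducible modules. Third, irreducible modules must be $\bR$-graded and $C_1$-cofinite. This follows from Corollary 5.10 and the spanning set in Lemma 2.4 of \cite{M04}.

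We record two consequences of the correspondence with intertwining operators. If $f$ is surjective, then so are $1 \bx f$ and $f \bx 1$, since an intertwining operator that vanishes after composition with $f$ is zero. Also, for each nonzero $V$-module $W$ there is a nonzero homomorphism
\begin{equation} \label{eq:pairing}
W \bx W' \to V',
\end{equation}
obtained from the vertex operator of $W$ by skew-symmetry and passage to the adjoint \cite[Part II]{HLZ}.

We suppress associativity and unit isomorphisms. We write $c_{A,X}: A \bx X \to X \bx A$ for the braiding and $M_{A,X} = c_{X,A} \circ c_{A,X}$ for the monodromy. The latter is natural in both variables, and is the identity if $A$ or $X$ is $V$. The hexagon axioms give
\begin{align}
M_{A, X \bx Z} &= (c_{X,A} \bx 1_Z) \circ (1_X \bx M_{A,Z}) \circ (c_{A,X} \bx 1_Z), \label{eq:hex1} \\
M_{A \bx B, X} &= (1_A \bx c_{X,B}) \circ (M_{A,X} \bx 1_B) \circ (1_A \bx c_{B,X}). \label{eq:hex2}
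\end{align}

The last result we need translates the axioms for a VOA and its modules into this language. It is contained in \cite[Theorem 3.2, Remark 3.3 and Theorem 3.4]{HKL}. Neither semisimplicity nor rigidity is required; see also \cite{CKL,CKM}.

\begin{thm} \label{thm:extension}
Let $V$ be as in Theorem \ref{thm:tensor}, and let $T \supseteq V$ be a VOA with the same conformal vector. Let $\mu: T \bx T \to T$ correspond to the vertex operator of $T$.
\begin{enumerate}
\item The product $\mu$ is associative, has the inclusion $V \to T$ as its unit, and satisfies $\mu \circ c_{T,T} = \mu$.
\item Let $\rho: T \bx X \to X$ be an associative unital action on a $V$-module $X$, with $\rho \circ M_{T,X} = \rho$. Then the corresponding intertwining operator extends the $V$-module structure of $X$ to a $T$-module structure. A $V$-homomorphism that commutes with two such actions is a $T$-homomorphism.
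\end{enumerate}
\end{thm}

\section{Cofiniteness of the fixed-point subalgebra}

In this section $T$ is simple and $C_2$-cofinite, $\sigma$ has order $n$, and $V = T^\sigma$. Our aim is to show that the graded subspace
\[ C = \operatorname{span}\{ v_{-2}t \mid v \in V,\ t \in T \} \]
contains $T_N$ for all large $N$. By the $L(-1)$-derivative property, $C$ contains $v_m t$ for all $v \in V$, $t \in T$ and $m \leq -2$.

Using Lemma \ref{lem:simple} repeatedly, we write the vacuum as a finite sum
\begin{equation} \label{eq:vacuum}
\unit = \sum b^1_{m_1} b^2_{m_2} \cdots b^{2n}_{m_{2n}} \unit,
\end{equation}
where in each term the $b^i$ are homogeneous of charge $1$. Choose a positive integer $h$ such that all of these vectors have weight at most $h$, and $T_m \subseteq C_2(T)$ for all $m > h$.

Suppose that $T_N \not\subseteq C$. We fix a nonzero functional $\phi$ on $T$ that vanishes on $C$ and on $T_m$ for $m \neq N$, and use its correlation functions $F_a$ to bound $N$.

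\subsection{Neutral subsets}

Given a list $a = (a^1,\ldots,a^k)$ of homogeneous vectors, we call a nonempty set $S \subseteq \{1,\ldots,k\}$ neutral if the charges of the $a^i$ with $i \in S$ add up to zero. We write $e_S \in \bC^k$ for the indicator vector of $S$. The degree of a rational function in a variable $s$ is the highest power of $s$ in its expansion at $s = \infty$. The next lemma is a version of \cite[Lemma 3.3]{R}.

\begin{lem} \label{lem:neutral}
If $S$ is neutral, then $F_a(z + s e_S)$ has degree at most zero in $s$.
\end{lem}
\begin{proof}
We may assume that $S = \{1,\ldots,p\}$, and we induct on $p$. If $p = 1$, then $a^1 \in V$. Since $\phi$ vanishes on $C$, the series $\phi(Y(a^1,z_1)t)$ has no positive powers of $z_1$ for any $t \in T$. Thus $F_a$ has degree at most zero in $z_1$.

If $p > 1$, put $x = z_1 - z_2$, which is unaffected by the translation. Each linear factor in the denominator of $F_a(z+se_S)$ is invertible in the ring
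\[ \bC(z_2,\ldots,z_k)[[x,s^{-1}]][x^{-1},s], \]
so we may expand at $x = 0$ and at $s = \infty$ in either order. By \eqref{eq:ope}, the coefficient of $x^{-m-1}$ is the correlation function of $(a^1_m a^2, a^3, \ldots, a^k)$ with its first $p-1$ variables translated by $s$. These positions form a neutral set. By induction, no positive power of $s$ occurs.
\end{proof}

\begin{lem} \label{lem:short-list}
There is a list $a$ of at most $n$ homogeneous vectors, each of weight at most $h$, such that $F_a \neq 0$.
\end{lem}
\begin{proof}
Since $\phi \neq 0$, some list of length one has a nonzero correlation function. Among all nonempty lists with $F_a \neq 0$, choose $a = (a^1,\ldots,a^k)$ to minimize the size $\sum_i (2\wt(a^i) + 1)$.

Suppose that some entry, say $a^1$, has weight greater than $h$. Then it is a sum of vectors $u_{-2}w$, where $u$ and $w$ are homogeneous and $\wt(u) + \wt(w) = \wt(a^1) - 1$. By \eqref{eq:ope}, one of the lists $(u,w,a^2,\ldots,a^k)$ has a nonzero correlation function. Its size is one less than that of $a$, a contradiction.

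Next, for $m \geq -1$ the vector $a^1_m a^2$ has weight at most $\wt(a^1) + \wt(a^2)$, so the list $(a^1_m a^2, a^3,\ldots,a^k)$ has smaller size than $a$. Hence the terms of \eqref{eq:ope} with $m \geq -1$ vanish. The same applies to every pair of positions, so $F_a$ is a polynomial that vanishes on every diagonal.

Suppose that a proper subset $S$ is neutral. By Lemma \ref{lem:neutral}, the polynomial $F_a(z + se_S)$ does not depend on $s$. Take $i \in S$ and $j \notin S$. Setting $s = z_j - z_i$ moves $z$ onto a diagonal, so $F_a = 0$, a contradiction. Thus no proper subset is neutral. Any $n$ positions contain a neutral subset, because two of the $n+1$ partial sums of their charges agree. Therefore $k \leq n$.
\end{proof}

\subsection{Cofiniteness}

\begin{thm} \label{thm:cofinite}
If $\sigma$ is a finite order automorphism of a simple, non-negatively graded, $C_2$-cofinite VOA $T$, then $V = T^\sigma$ is $C_2$-cofinite.
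\end{thm}
\begin{proof}
Let $N$ and $\phi$ be as above, and let $a$ be given by Lemma \ref{lem:short-list}. Substituting \eqref{eq:vacuum} for the vacuum in the series defining $F_a$, we find a list
\[ \tilde a = (a^1,\ldots,a^k,b^1,\ldots,b^{2n}) \]
with $F_{\tilde a} \neq 0$. Its length $\ell$ satisfies $2 \leq \ell \leq 3n$, and its entries have weight at most $h$. Put $q = h\ell(\ell-1)$. Then
\[ P(z) = F_{\tilde a}(z) \prod_{i<j} (z_i - z_j)^{2h} \]
is a nonzero polynomial of degree at least $N - \ell h + q \geq N$. By Lemma \ref{lem:neutral}, $P(z + se_S)$ has degree at most $q$ in $s$ for every neutral set $S$.

The vectors $e_S$ with $S$ neutral span $\bC^\ell$. Indeed, any $n$ of the last $2n$ positions form a neutral set, and the indicator vectors of these sets span the last $2n$ coordinate directions. Each of the first $k$ positions can be completed to a neutral set using only the last $2n$ positions.

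Choose a basis of $\bC^\ell$ consisting of such vectors. In the resulting coordinates, $P$ has degree at most $q$ in each variable, so
\[ N \leq \deg P \leq \ell q \leq 27 n^3 h. \]
We conclude that $T_N \subseteq C$ whenever $N > 27 n^3 h$. For such $N$ we have $V_N = \pi(T_N) \subseteq \pi(C) = C_2(V)$.
\end{proof}

\section{Regularity}

Now let $T$ be simple and regular, let $\sigma$ have order $n$, and put $V = T^\sigma$. By Theorems \ref{thm:li} and \ref{thm:cofinite}, $V$ is $C_2$-cofinite, so Theorems \ref{thm:tensor} and \ref{thm:extension} apply. All tensor products are taken over $V$. By Lemma \ref{lem:simple}, $\mu$ restricts to surjections
\[ \mu_{i,j}: T^{(i)} \bx T^{(j)} \to T^{(i+j)}. \]

\subsection{Grading by monodromy}

We first show that $J = T^{(1)}$ is a simple current. The statement is part of \cite[Theorem 4.2]{CM}. The proof below is the usual argument that the pairings of a Morita context are injective once they are surjective.

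\begin{lem} \label{lem:invertible}
The functor $J \bx -$ is an equivalence.
\end{lem}
\begin{proof}
Put $E = T^{(1)} \bx T^{(-1)}$ and $e = \mu_{1,-1}: E \to V$. In view of the braiding, it suffices to show that the surjection $e$ is injective. Applying associativity of $\mu$ to the first three and then to the last three factors of $E \bx E$, we obtain
\[ e \bx 1_E = 1_{T^{(1)}} \bx \mu_{-1,1} \bx 1_{T^{(-1)}} = 1_E \bx e \]
as maps $E \bx E \to E$. If $\kappa: K \to E$ is the kernel of $e$, then
\[ \kappa \circ (1_K \bx e) = (1_E \bx e) \circ (\kappa \bx 1_E) = (e \bx 1_E) \circ (\kappa \bx 1_E) = 0. \]
Since $1_K \bx e$ is surjective, $\kappa = 0$.
\end{proof}

Consequently each $V$-module $X$ has a unique automorphism $g_X$ such that
\[ M_{J,X} = 1_J \bx g_X. \]
This is the monodromy charge of Schellekens and Yankielowicz \cite{ScY}; see \cite{CKL} for its use in non-semisimple categories. We have $g_V = 1$, and by naturality of $M$ the maps $g_X$ commute with all homomorphisms.

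\begin{lem} \label{lem:monodromy}
For all $V$-modules $X$ and $Z$ and all integers $j \geq 0$,
\[ g_{X \bx Z} = g_X \bx g_Z, \qquad M_{T^{(j)},X} = 1 \bx g_X^j, \qquad g_X^n = 1. \]
\end{lem}
\begin{proof}
By \eqref{eq:hex1}, $M_{J,X \bx Z} = M_{J,X} \bx g_Z$, which is the first formula. The second holds for $j = 0$. If it holds for $j$, then \eqref{eq:hex2} and naturality of the braiding give $M_{J \bx T^{(j)},X} = 1 \bx g_X^{j+1}$. This identity descends along the surjection $\mu_{1,j} \bx 1_X$ to the formula for $j+1$. The third formula is the case $j = n$, since $T^{(n)} = V$.
\end{proof}

We say that $X$ has monodromy $\zeta$ if $g_X$ is the scalar $\zeta$. By the lemma, every $V$-module is the direct sum of submodules whose monodromies are the distinct $n$-th roots of unity. Homomorphisms respect this decomposition, and monodromies multiply under $\bx$.

\subsection{Splitting}

\begin{lem} \label{lem:retract}
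Let $f: D \to W$ be a surjection of $V$-modules, and let $Z$ be a $V$-module that has $V$ as a direct summand. If $1_Z \bx f$ splits, then $f$ splits.
\end{lem}
\begin{proof}
Choose $\iota: V \to Z$ and $p: Z \to V$ with $p \circ \iota = 1_V$, and a section $s$ of $1_Z \bx f$. Then
\[ f \circ (p \bx 1_D) \circ s \circ (\iota \bx 1_W) = (p \bx 1_W) \circ (1_Z \bx f) \circ s \circ (\iota \bx 1_W) = 1_W. \qedhere \]
\end{proof}

\begin{prop} \label{prop:untwisted}
Every surjection $f: D \to W$ between $V$-modules of monodromy $1$ splits.
\end{prop}
\begin{proof}
Let $X$ be $D$ or $W$. Then $\rho = \mu \bx 1_X$ is an associative unital action of $T$ on $T \bx X$. By Lemma \ref{lem:monodromy} we have $M_{T,X} = 1$, so \eqref{eq:hex1} gives
\[ \rho \circ M_{T,T \bx X} = (\mu \circ c_{T,T}^2) \bx 1_X = \rho. \]
By Theorem \ref{thm:extension}, $1_T \bx f$ is therefore a surjection of $T$-modules. It splits because $T$ is regular. As $V$ is a direct summand of $T$, Lemma \ref{lem:retract} applies.
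\end{proof}

\subsection{Main Theorem}

We state the cyclic case with a hypothesis that is weaker than self-duality of $T$, and better suited to induction on the group.

\begin{thm} \label{thm:main}
Let $\sigma$ be a finite order automorphism of a simple, regular, non-negatively graded VOA $T$, and let $V = T^\sigma$. Suppose that there is a nonzero intertwining operator of type $\binom{V}{K,V'}$ for some $V$-module $K$. Then $V$ is regular.
\end{thm}
\begin{proof}
We show that every surjection $f: D \to W$ of $V$-modules splits. We may assume that $D$ and $W$ both have monodromy $\zeta$, and that $W \neq 0$.

The modules $V$ and $V'$ are simple by Lemma \ref{lem:simple}. Hence the nonzero map \eqref{eq:pairing} and the nonzero map $K \bx V' \to V$ given by the hypothesis are surjective. They combine to a surjection
\[ W \bx (K \bx W') \cong K \bx W \bx W' \to K \bx V' \to V. \]
Let $U$ be the summand of $K \bx W'$ of monodromy $\zeta^{-1}$. Since $V$ has monodromy $1$, the other summands contribute nothing, and we obtain a surjection $W \bx U \to V$.

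Both $W \bx U \to V$ and $1_U \bx f$ are surjections between modules of monodromy $1$, so both split by Proposition \ref{prop:untwisted}. The first splitting makes $V$ a direct summand of $W \bx U$. The second, tensored with $W$, splits $1_{W \bx U} \bx f$. By Lemma \ref{lem:retract}, $f$ splits.

By Theorem \ref{thm:tensor}(1), it follows that every finitely generated weak $V$-module is a direct sum of irreducible $V$-modules. An arbitrary weak module is the sum of its finitely generated submodules, so it is a sum, and hence a direct sum, of irreducible $V$-modules. Each of these is ordinary, because its $L(0)$-eigenvectors span a nonzero submodule.
\end{proof}

\begin{cor} \label{cor:solvable}
Let $G$ be a finite solvable group of automorphisms of a simple, regular, non-negatively graded VOA $T$ with a nonsingular invariant bilinear form. Then $T^G$ is simple, regular and non-negatively graded. If $G$ preserves the form, as it must when $T_0 = \bC\unit$, then the form is nonsingular on $T^G$.
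\end{cor}
\begin{proof}
The VOA $V = T^G$ is non-negatively graded, and it is simple by Lemma \ref{lem:simple}. It is a direct summand of the $V$-module $T$, and the form identifies $T'$ with $T$. Thus $T$ has a $V$-submodule $B \cong V'$. By \eqref{eq:cyclic} we have $\pi(T \cdot B) = V$, so the restriction of $\pi \circ Y$ to $T \otimes B$ is a nonzero intertwining operator of type $\binom{V}{T,V'}$.

We prove regularity by induction on $|G|$. If $G$ is nontrivial, choose a proper normal subgroup $H$ with $G/H$ cyclic. By induction $T^H$ is simple and regular. A generator of $G/H$ acts on $T^H$ as a finite order automorphism with fixed points $V$. Theorem \ref{thm:main}, applied to $T^H$ with $K = T$, shows that $V$ is regular.

If $G$ preserves the form, then $(v,t) = (v,\pi t)$ for $v \in V$ and $t \in T$, so the form is nonsingular on $V$. In general, Schur's lemma shows that each element of $G$ multiplies the form by a scalar. If $T_0 = \bC\unit$, then $(\unit,\unit) \neq 0$ because distinct weight spaces are orthogonal, and so this scalar is $1$.
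\end{proof}

\begin{rem} \label{rem:form}
If $G$ does not preserve the form, then $T^G$ can fail to be self-dual. Let $T$ be the lattice VOA of $\bZ\alpha$ with $(\alpha,\alpha) = 2$, and add $\frac12\alpha(-2)\unit$ to its conformal vector, as in \cite{DM06}. This VOA is simple and regular, and $e^{k\alpha}$ has weight $k^2 - k \geq 0$. We have $T_0 = \bC\unit \oplus \bC e^\alpha$ and $T_1 = \alpha(-1)T_0$, with
\[ L(1)\alpha(-1)\unit = -2 \cdot \unit, \qquad L(1)\alpha(-1)e^\alpha = 0. \]
Invariant forms on $T$ correspond to functionals on $T_0/L(1)T_1$ by \cite{Li94}. So $T$ has a nonzero invariant form, which is nonsingular by simplicity. Now let $\sigma$ be the involution that acts as $(-1)^k$ on the Fock space of $e^{k\alpha}$. Then $V = T^\sigma$ satisfies $V_0 = \bC\unit = L(1)V_1$, so it has no nonzero invariant form.
\end{rem}

\section{Application: twisted modules}

The application to Generalized Moonshine in \cite[\S6]{CM} combines the results of \cite{DLM} with the complete reducibility of twisted modules \cite[Corollary 5.26]{CM}. We finish with a direct deduction of the latter from the main theorem.

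\begin{thm} \label{thm:twisted}
Let $T$ be as in Corollary \ref{cor:solvable}, and let $\sigma$ be an automorphism of finite order $n$. Then every weak $\sigma$-twisted $T$-module $X$ is a direct sum of irreducible ordinary $\sigma$-twisted $T$-modules.
\end{thm}
\begin{proof}
For $u \in X$, twisted weak associativity shows that $T \cdot u$ is a twisted submodule, and that $\{ a \in T \mid Y_X(a,z)u = 0 \}$ is a submodule of $T$. If $u \neq 0$, then the latter does not contain $\unit$, so it is zero.

Since $V = T^\sigma$ is regular, $X$ is spanned by weight vectors $w$ for which $V \cdot w$ is an irreducible $V$-module. It suffices to show that each such $T \cdot w$ is irreducible and ordinary. The subspaces $T^{(j)} \cdot w$ have their weights in $n$ distinct cosets of $\bZ$. Hence any nonzero twisted submodule of $T \cdot w$ contains a nonzero vector $u$ of some $T^{(j)} \cdot w$. It then contains the nonzero subspace $T^{(-j)} \cdot u$, which lies in $V \cdot w$ by a comparison of weights. It therefore contains $w$, and so $T \cdot w$ is irreducible.

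For any nonzero $u \in T^{(j)} \cdot w$, comparing weights in $T \cdot u = T \cdot w$ now gives $V \cdot u = T^{(j)} \cdot w$. Thus each of the $n$ summands $T^{(j)} \cdot w$ is an irreducible weak $V$-module, and it is ordinary because $V$ is regular.
\end{proof}

\end{document}
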